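\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Weak-strong uniqueness for the Landau--Lifshitz--Gilbert equation: the sharp range}
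\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak solutions of the Landau--Lifshitz--Gilbert equation on a bounded Lipschitz domain in $\R^3$, with Dzyaloshinskii--Moriya interaction and general lower-order terms. We show that a weak solution with $\nabla m\in L^q_tL^p_x$ is the only weak solution with its data whenever $2/q+3/p\le1$. Both endpoints $L^2_tL^\infty_x$ and $L^\infty_tL^3_x$ are included, without smallness. For every damping parameter, this fails for all other exponents: we construct a solution with $|\nabla m|\le C/(|x|+\sqrt t)$ that is not unique. We also show that every initial state in $W^{1,3}$ has exactly one weak solution for a short time.
\end{abstract}
\maketitle

\section{Introduction}

The magnetization of a ferromagnet $\Omega\subset\R^3$ is a field $m$ of unit vectors that evolves by the Landau--Lifshitz--Gilbert (LLG) equation. Every initial state of finite energy has a global weak solution that obeys the energy inequality, and some have more than one~\cite{AS}. Regular solutions have been constructed for short times or small data, on smooth domains and on the whole space~\cite{CF,FT,Mel12}. It is therefore natural to ask how much regularity of one solution excludes all others.

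Dumas and Sueur~\cite{DS} proved that a smooth solution is unique among weak solutions, for the exchange energy on $\R^3$. Di Fratta, Innerberger, and Praetorius~\cite{DIP} treated bounded domains and the full micromagnetic energy, assuming that one solution belongs to $C^3(\overline\Omega\times[0,T])$; see~\cite{KKS,LMR} for related models. Scaling suggests the much weaker Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{eq:serrin}
\nabla m\in L^q(0,T;L^p(\Omega)),\qquad \frac2q+\frac3p\le1,\qquad p,q\in[1,\infty].
\end{equation}
The scale-invariant uniqueness results known to us impose their hypothesis on \emph{both} solutions. For LLG on $\R^n$, they require smallness in $L^\infty_t\dot W^{1,n}_x$~\cite{Mel12} or in a Morrey space~\cite{LLW}. For the harmonic map heat flow, Huang and Wang~\cite{HW} compare two solutions in a non-endpoint Serrin class, and they state the case $L^\infty_tL^n_x$ as a conjecture. In the opposite direction, there are non-unique self-similar solutions of the harmonic map heat flow~\cite{GR,GGM,Li}, and of one-dimensional LLG with strong damping and data of infinite energy~\cite{GdL}.

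In this paper, we determine the exact range. Condition~\eqref{eq:serrin} for \emph{one} solution implies uniqueness among all weak solutions, on every bounded Lipschitz domain. If $2/q+3/p>1$, the implication is false, whatever the domain and the damping. In addition, data in $W^{1,3}$ have a unique weak solution for a short time. This applies in particular to the nonconvex polyhedra used in computations, where solutions of class $C^3$ cannot be expected.

The uniqueness proof builds on the relative energy method of~\cite{DS,DIP}. We put the Lagrange multiplier of the constraint into the relative energy, so that only \emph{time} regularity of the better solution is needed. Such regularity is insensitive to corners of $\Omega$. The resulting Gronwall coefficient is $o(1/t)$ but need not be integrable. We compensate for this by a power rate of decay at $t=0$, as Barker~\cite{Bar} does for the Navier--Stokes equations. The endpoint $L^\infty_tL^3_x$ is reached by the restarting argument of Kozono and Sohr~\cite{KS}. The counterexample follows the route from an unstable self-similar solution to non-uniqueness that is known from fluid dynamics~\cite{JS,ABC}. The main point there is to prove that an unstable solution exists for every damping parameter.

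\medskip
\noindent{\bf Outline.}
Section~\ref{sec:result} states the results. Section~\ref{sec:prelim} reformulates LLG and proves a H\"older estimate, which Section~\ref{sec:reg} applies to solutions of small oscillation. Section~\ref{sec:proof} proves uniqueness, and Section~\ref{sec:sharp} constructs the counterexample.

\medskip
\noindent{\bf General notation.}
We write $\skp{\phi}{\psi}=\int_\Omega\phi\cdot\psi$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. For two fields, $\|\phi\,\psi\|$ is the norm of $|\phi||\psi|$. We set $\Omega_r(x)=\Omega\cap B_r(x)$ and $Q_r(x,t)=\Omega_r(x)\times(t-r^2,t]$. The symbol $\osc$ denotes the essential oscillation.

\section{Main Result}\label{sec:result}

\subsection{LLG equation}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $0<T<\infty$, $\alpha>0$, and $\kappa\in\R$. We measure lengths in units of the exchange length. As in~\cite{Mel14,DIP}, we use the helical derivatives $D_iu:=\partial_iu+\kappa\,u\times e_i$. For unit vector fields, $\frac12|Dm|^2=\frac12|\nabla m|^2+\kappa\,m\cdot\curl m+\kappa^2$. Up to a constant, the micromagnetic energy is thus
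\[
\EE[m,f]:=\tfrac12\|Dm\|^2-\tfrac12\skp{\pi(m)}{m}-\skp{f}{m}.
\]
The operator $\pi$, which contains anisotropy and stray field, is only assumed to be linear, bounded, and self-adjoint on $L^2(\Omega;\R^3)$. The applied field satisfies $f\in W^{1,\infty}(0,T;L^2(\Omega;\R^3))$. With the outer normal $n$, LLG reads
\[
\partial_tm=\alpha\,m\times\partial_tm-m\times\Big(\sum_iD_iD_im+\pi(m)+f\Big)\ \text{ in }\Omega,\qquad\sum_in_iD_im=0\ \text{ on }\partial\Omega .
\]

\begin{definition}\label{def:weak}
A \emph{weak solution} on $[0,T]$ with initial state $m_0\in H^1(\Omega;\Sp)$ is a map $m$ such that:
\begin{enumerate}[label=(\roman*)]
\item $m\in L^\infty(0,T;H^1(\Omega;\Sp))\cap H^1(\Omega\times(0,T))$ and $m(0)=m_0$;
\item for almost all $t$ and all $\varphi\in H^1(\Omega;\R^3)$,
\[
\skp{\partial_tm}{\varphi}=\skp{\alpha\partial_tm-\pi(m)-f}{\varphi\times m}+\skp{Dm}{D\varphi\times m};
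\]
\item for almost all $t$, the \emph{energy defect} is nonnegative:
\[
K_m(t):=\EE[m_0,f(0)]-\EE[m(t),f(t)]-\int_0^t\big(\alpha\|\partial_tm\|^2+\skp{\partial_tf}{m}\big)\,ds\ge0 .
\]
\end{enumerate}
\end{definition}

This is the notion of~\cite{AS,DIP} on a finite interval. We always take the representative that is weakly continuous in $H^1(\Omega)$. By lower semicontinuity, (iii) then holds for all $t$.

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Let $m_1,m_2$ be weak solutions on $[0,T]$ with the same $m_0$ and $f$. Suppose that
\begin{enumerate}[label={\rm(\alph*)}]
\item $m_1$ satisfies~\eqref{eq:serrin}, or
\item $m_1\in C(\overline\Omega\times[0,T])$ and $m_0\in W^{s,p}(\Omega)$ for some $0<s<1$ and $p<\infty$ with $sp>2$.
\end{enumerate}
Then $m_1=m_2$, and the energy equality $K_{m_1}=0$ holds on $[0,T]$.
\end{theorem}

\begin{theorem}\label{thm:W13}
For every $m_0\in W^{1,3}(\Omega;\Sp)$, there is $T_*\in(0,T]$ such that exactly one weak solution exists on $[0,T_*]$. It is locally H\"older continuous on $\overline\Omega\times(0,T_*]$ and satisfies the energy equality.
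\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $\kappa=0$ and $\pi=0$, and let $\alpha$, $T$, and $\Omega\ni0$ be arbitrary. There are $m_0\in H^1(\Omega;\Sp)$, a field $f\in C^\infty(\overline\Omega\times[0,T])$ that vanishes for $x$ near $0$, and two weak solutions with these data such that $m_1(t)\ne m_2(t)$ for all small $t>0$. The solution $m_1$ is smooth on $\overline\Omega\times[0,T]$ except at $(0,0)$, satisfies the energy equality, and obeys
\[
|\nabla m_1(x,t)|\le\frac{C}{|x|+\sqrt t}.
\]
In particular, $\nabla m_1\in L^q(0,T;L^p(\Omega))$ for all $p,q\in[1,\infty]$ with $2/q+3/p>1$.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:sharp}, $\nabla m_1$ also belongs to $L^\infty_tL^{3,\infty}_x$ and $L^{2,\infty}_tL^\infty_x$. Hence neither endpoint of~\eqref{eq:serrin} extends to the weak Lebesgue space, and Theorem~\ref{thm:W13} fails if only $\nabla m_0\in L^{3,\infty}$.
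\end{remark}

\begin{remark}
The assumption on $m_0$ in~(b) holds if $m_0$ is H\"older continuous, or if $m_0\in W^{1,p}$ for some $p>2$. We do not know whether it can be dropped. Each of (a) and (b) contains the main theorem of~\cite{DIP}, without the assumption made there that $\pi$ preserves regularity.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:reg}, a \emph{solution} is a map with properties (i) and (ii) of Definition~\ref{def:weak}. The constants in these sections depend only on $\alpha$, $\kappa$, and bounds for the norms of $\pi$ and $f$, for $|\Omega|$, and for the Lipschitz character of $\Omega$.

\subsection{Reformulation of LLG}
We shall use the product rules
\[
\partial_i(u\cdot v)=D_iu\cdot v+u\cdot D_iv,\qquad D_i(u\times v)=D_iu\times v+u\times D_iv
\]
without comment. For a solution $u$, put
\[
z:=\partial_tu,\qquad g=g_u:=\pi(u)+f,\qquad\mu=\mu_u:=|Du|^2-g\cdot u .
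\]
Then $\|g\|\le C$, $\|\partial_tg\|\le C(1+\|z\|)$, and
\begin{equation}\label{eq:defect}
K_u(t)=\tfrac12\|Du(0)\|^2-\tfrac12\|Du(t)\|^2+\int_0^t\skp{g-\alpha z}{z}\,ds .
\end{equation}
Let $\varphi\in H^1\cap L^\infty$. The test function $u\times\varphi$ gives
\begin{equation}\label{eq:G}
\skp{\alpha z+u\times z}{\varphi}+\skp{Du}{D\varphi}=\skp{\mu u+g}{\varphi}.
\end{equation}
Set $a:=\alpha/(1+\alpha^2)$ and $M(u)\xi:=(\alpha\xi-u\times\xi)/(1+\alpha^2)$. Testing~\eqref{eq:G} with $M(u)^{\mathsf T}\varphi$ gives
\begin{equation}\label{eq:LL}
\skp{z}{\varphi}+\skp{M(u)Du}{D\varphi}=\skp{a\mu u+M(u)g}{\varphi}.
\end{equation}
For $h>0$, let $u^h:=u(\cdot+h)$ and $z^h:=(u^h-u)/h$. We test the difference quotient of~\eqref{eq:LL} with $z^h$. Young's inequality and $\|\phi\|_4\le C\|\phi\|^{1/4}\|\phi\|_{H^1}^{3/4}$ yield
\begin{equation}\label{eq:shift}
\frac{d}{dt}\|z^h\|^2+a\|Dz^h\|^2\le C\big(\|Du\,z^h\|^2+\|Du^h\,z^h\|^2+\|z^h\|^2+1\big).
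\end{equation}

\subsection{Inequalities on Lipschitz domains}
For $x\in\Omega$ and small $r$, we have $|\Omega_r(x)|\ge r^3/C$ and, with a fixed $\Lambda_0\ge2$, the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\inf_c\|\phi-c\|_{L^2(\Omega_{2r}(x))}\le Cr\|\nabla\phi\|_{L^2(\Omega_{\Lambda_0r}(x))}.
\end{equation}
The Neumann Laplacian satisfies $\|e^{t\Delta}\|_{L^1\to L^2}\le Ct^{-3/4}$ for $t\le1$; see~\cite[Section~2.4]{Dav}. Local weak solutions of the scalar Neumann problem with right-hand side in $L^2$ satisfy the De Giorgi--Nash estimate up to the boundary, with some H\"older exponent $\gamma_0>0$; this follows by flattening and even reflection~\cite{Nit}. Finally, for $0<t\le1$, we set
\begin{equation}\label{eq:L4}
\|\phi\|_{(t)}^2:=\|\nabla\phi\|^2+t^{-1}\|\phi\|^2,\qquad\text{so that}\qquad\|\phi\|_4^2\le Ct^{1/4}\|\phi\|_{(t)}^2 .
\end{equation}

\subsection{A H\"older estimate}
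Fix $0<\gamma<\min\{\gamma_0,1/2\}$. Let $[\,\cdot\,]_\gamma$ denote the H\"older seminorm for the distance $|x-x'|+|t-t'|^{1/2}$.

\begin{lemma}\label{lem:holder}
For each $C_1$, there are $\eps_*,r_*,C>0$ with the following property. Let $d\le9$ and $M_0=aI+S\in\R^{d\times d}$, where $S$ is skew-symmetric with norm at most $1$. Let $Q_r=Q_r(x,t)$ with $x\in\Omega$ and $r\le r_*$. Let $Y\in H^1(Q_r;\R^d)$ satisfy
\[
\skp{\partial_tY}{\varphi}+\skp{M_0\nabla Y}{\nabla\varphi}=\skp{F}{\nabla\varphi}+\skp{G}{\varphi}
\]
for all bounded $\varphi\in H^1(\Omega)$ that vanish outside a compact subset of $B_r(x)$. Suppose that
\[
|Y|\le\eps_*,\qquad|F|\le\eps_*|\nabla Y|+C_1,\qquad|G|\le C_1|\nabla Y|^2+G_0,\qquad\|G_0\|_{L^\infty_tL^2_x}\le C_1 .
\]
Then
\[
\sup_{Q_{r/2}}|Y|+r^\gamma[Y]_{\gamma;Q_{r/2}}\le C\big(r^{-5/2}\|Y\|_{L^2(Q_r)}+r^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Take $r_*\le\eps_*^2$. Let $X(r):=r^{-5/2}\inf_c\|Y-c\|_{L^2(Q_r)}$ and $A:=X(r)+r^{1/2}\le C\eps_*$. Subtract the mean of $Y$ and rescale $Q_r$ to $Q_1$. The additive constant in the bound for $F$ and the norm of $G_0$ then become $O(r^{1/2})$. Let $\chi$ be a cutoff function that equals $1$ on $Q_{1/2}$ and vanishes near the initial time and near $\partial B_1$. For small $\eps_*$, testing with $\chi^2Y$ gives
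\[
\|\chi Y\|_{L^\infty L^2}+\|\chi\nabla Y\|_{L^2L^2}\le CA .
\]

The function $\chi^2Y$ solves a Neumann problem for $\partial_t-M_0\Delta$ on the whole rescaled domain, with zero initial value. We split $\chi^2Y=Z_0+Z_1+Z_2$ according to its right-hand side. The terms that contain a derivative of $\chi$ generate $Z_0$, the part of $\chi^2G$ bounded by $C_1\chi^2|\nabla Y|^2$ generates $Z_2$, and the rest generates $Z_1$. The energy estimate gives
\[
\|Z_0\|_{L^\infty L^2}\le CA,\qquad\|Z_1\|_{L^\infty L^2}\le C(\eps_*A+r^{1/2}),
\]
and hence $\|Z_2\|_{L^\infty L^2}\le CA$ by subtraction. Since $e^{tM_0\Delta}=e^{tS\Delta}e^{ta\Delta}$ with a unitary first factor, Duhamel's formula and the $L^1\to L^2$ bound give $\|Z_2\|_{L^1L^2}\le CA^2$. Therefore
\[
\|Z_2\|_{L^2L^2}\le CA^{3/2}\le C\eps_*^{1/2}A .
\]

In $Q_{1/2}$, we have $M_0^{-1}\partial_tZ_0=\Delta Z_0$ with the Neumann condition, and the symmetric part of $M_0^{-1}$ is positive definite. We test with cutoffs of $Z_0$ and $\partial_tZ_0$, and repeat this for the time derivatives, which solve the same equation. This bounds $Z_0$, $\partial_tZ_0$, and $\partial_t^2Z_0$ in $L^\infty L^2(Q_{1/3})$ by $CA$. Now apply the De Giorgi--Nash estimate at fixed times to the components of $Z_0$ and $\partial_tZ_0$. It follows that $[Z_0]_{\gamma_0;Q_{1/4}}\le CA$. For $\theta\le1/4$, we conclude that
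\[
X(\theta r)\le C\theta^{\gamma_0}A+C\theta^{-5/2}(\eps_*^{1/2}A+r^{1/2}).
\]
Choosing first $\theta$ and then $\eps_*$ small, we obtain $X(\theta r)\le\theta^\gamma X(r)+Cr^{1/2}$. This holds on every subcylinder as well. Iteration and Campanato's characterization of H\"older continuity prove the lemma.
\end{proof}

\section{Regularity of solutions with small oscillation}\label{sec:reg}

For a solution $u$, $x\in\Omega$, and $t>0$, define
\begin{align*}
\omega(x,t)&:=\osc\big(u;\Omega_{\sqrt t}(x)\times[t/2,t]\big),&
\eps(t)&:=t^{1/4}+\sup_x\omega(x,t),\\
X(x,t)^2&:=\inf_c\,t^{-5/2}\int_{t/4}^t\int_{\Omega_{2\sqrt t}(x)}|u-c|^2,&
E(x,t)^2&:=t^{-3/2}\int_{t/4}^t\int_{\Omega_{\Lambda_0\sqrt t}(x)}|\nabla u|^2 .
\end{align*}

\begin{lemma}\label{lem:reg}
There are $0<t_0\le\eps_0<1$ with the following property. Let $T_1\le t_0$, and let $u$ be a solution with
\begin{equation}\label{eq:S}
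\osc\big(u;Q_{\sqrt t/2}(x,t)\big)\le\eps_0\qquad\text{for all }x\in\Omega,\ 0<t\le T_1 .
\end{equation}
Then $u$ is locally H\"older continuous on $\overline\Omega\times(0,T_1]$, and the following holds for $0<t\le T_1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\omega(x,t)\le C(X(x,t)+t^{1/4})$ and $X(x,t)\le C(E(x,t)+t^{1/4})$.
\item $t\|z(t)\|_\infty\le C\eps(t)$, and $t\|z(t)-z(s)\|_\infty\le C(1-s/t)^{\gamma/2}$ for $t/2\le s\le t$.
\item For almost all $t$, and all $\phi\in H^1\cap L^\infty$, $\lambda\ge t$, and $p\ge1$,
\begin{align}
\|Du(t)\,\phi\|^2&\le C\min\{\eps_0,\eps(t)\}\,\|\phi\|_{(t)}^2,\label{eq:hardy1}\\
\|Du(t)\,\phi\|^2&\le C\lambda\|\phi\|_{(t)}^2+C\|\phi\|_\infty^2\,\lambda^{1-p}\,t^{-1}\|\omega(\cdot,t)\|_p^p .\label{eq:hardy2}
\end{align}
\item $z\in L^2_{\rm loc}((0,T_1];H^1(\Omega))$. If $u$ is a weak solution, then $K_u=0$ on $[0,T_1]$.
\end{enumerate}
\end{lemma}

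\begin{proof}
(i) Let $Q$ be a cylinder as in~\eqref{eq:S}, and let $u_Q$ be the mean of $u$ over it. By~\eqref{eq:LL}, Lemma~\ref{lem:holder} applies to $Y=u-u_Q$ with $M_0=M(u_Q)$. This gives H\"older continuity. Applied to the cylinders with vertex in $\Omega_{\sqrt t}(x)\times[t/2,t]$, it also gives the first inequality.

For the second, let $\bar u(s)$ be the mean of $u(s)$ weighted by a standard cutoff function of $B_{2\sqrt t}(x)$. Testing~\eqref{eq:LL} with this cutoff shows that $\bar u$ varies by at most $C(E+E^2+t^{1/4})$ on $[t/4,t]$. By~\eqref{eq:poincare}, $X\le C(E+E^2+t^{1/4})$. Since $X\le C$, the term $E^2$ can be omitted.

(ii) Fix $t$ and $0<h<t/4$, and consider the finite quantity
\[
N:=t^{1/4}+\sup_{t/2<s\le t-h}(s-t/2)\,\|z^h(s)\|_\infty .
\]
Given such an $s$, let $d:=s-t/2$ and $Q:=Q_{\sqrt d/2}(x,s)$. On $\Omega\times(s-d/4,s]$, we have $|z^h|\le N_0:=2N/d$, and $N_0\ge1$. Hence $\|g^h-g\|/h\le CN_0$ at these times. For a small fixed $\eta>0$, consider
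\[
Y:=\big(u-u_Q,\ u^h-(u^h)_Q,\ \eta z^h/N_0\big),\qquad M_0:=\operatorname{diag}\big(M(u_Q),M((u^h)_Q),M(u_Q)\big).
\]
Equation~\eqref{eq:LL}, its translate, and its difference quotient form a system for $Y$ as in Lemma~\ref{lem:holder}. Indeed,
\[
|F|\le C(\eps_0+\eta)|\nabla Y|+C,\qquad|G|\le C\Big(|\nabla Y|^2+1+|g|+|g^h|+\frac{|g^h-g|}{hN_0}\Big),
\]
with $C$ independent of $\eta,\eps_0\le1$. We fix $\eta$ small and require $\eps_0\le\eta$. Then
\begin{equation}\label{eq:zh}
\|z^h(s)-z^h(s')\|_\infty\le\frac{CN}{d}\Big(\frac{s-s'}{d}\Big)^{\gamma/2}\qquad\text{for }0\le s-s'<d/16 .
\end{equation}
The mean of $z^h(x,\cdot)$ over $[s-\sigma d,s]$ has modulus at most $\omega(x,t)/(\sigma d)$. For $\sigma<1/16$, it follows that $N\le C\sigma^{\gamma/2}N+\eps(t)/\sigma$. A small $\sigma$ gives $N\le C\eps(t)$. Letting $h\to0$ here and in~\eqref{eq:zh} proves the first bound, and the second one for $t-s<t/32$. For the remaining $s$, the second bound follows from the first.

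(iii) Take a partition of unity $\sum_k\chi_k^2=1$ on $\Omega$ with $|\nabla\chi_k|\le Ct^{-1/2}$, subordinate to balls $B_{\sqrt t/2}(x_k)$, $x_k\in\Omega$, of bounded overlap. Let $o_k\le\eps_0$ be the oscillation of $u(t)$ on $\Omega_{\sqrt t/2}(x_k)$. Then $o_k\le\omega(x,t)$ for all $x$ in this set, whence
\[
\sum_ko_k^p\le Ct^{-3/2}\|\omega(\cdot,t)\|_p^p .
\]
Test~\eqref{eq:G} with $|\chi_k\phi|^2(u-u(x_k,t))$. The term containing $|Du|^2$ on the right-hand side can be absorbed. With $\|z\|_\infty\le C/t$ and~\eqref{eq:L4}, we get
\[
\|Du\,\chi_k\phi\|^2\le C(o_k+t)\|\chi_k\phi\|_{(t)}^2 .
\]
Summation gives~\eqref{eq:hardy1}. For~\eqref{eq:hardy2}, we use this estimate only if $o_k\le\lambda$. If $o_k>\lambda$, we use its special case $\phi=1$, which gives
\[
\|Du\,\chi_k\phi\|^2\le C\|\phi\|_\infty^2\,o_k\sqrt t\le C\|\phi\|_\infty^2\,\lambda^{1-p}o_k^p\sqrt t .
\]

(iv) The constants above do not grow when $\eps_0$ and $t_0$ decrease. For small $\eps_0$, \eqref{eq:hardy1} therefore allows us to absorb the gradient terms in~\eqref{eq:shift}. As $z^h$ is bounded in $L^2L^2$, Gronwall's lemma, averaged over the starting time, bounds $z^h$ in $L^2_{\rm loc}H^1$. This proves the first claim. We may now test~\eqref{eq:G} with $z$, so that $K_u$ is constant on $(0,T_1]$. Lower semicontinuity in~\eqref{eq:defect} as $t\to0$ shows that this constant is not positive. For a weak solution, it is thus zero.
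\end{proof}

\begin{lemma}\label{lem:boot}
There is $0<\eps_1\le t_0$ such that~\eqref{eq:S} holds for every solution $u\in C(\overline\Omega\times[0,T_1])$ with $T_1\le\eps_1$ and $E\le\eps_1$ on $\Omega\times(0,T_1]$.
\end{lemma}

\begin{proof}
By uniform continuity, \eqref{eq:S} holds for small $t$. Suppose that it holds for all $t<t'$. If $\eps_1$ is small, Lemma~\ref{lem:reg}(i) gives $\omega(x,t)\le\eps_0/2$ for $t<t'$. The cylinders that define $\omega$ are wider and longer than those in~\eqref{eq:S}. By uniform continuity, \eqref{eq:S} therefore holds for all $t\le T_1$ near $t'$ as well.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:W13}}\label{sec:proof}

\subsection{Relative energy}
Let $u,v$ be weak solutions, possibly for different applied fields. The symbols $z,g,\mu$ refer to $u$. Set $w:=v-u$, $\hat g:=g_v-g$, and
\[
\hat\mu:=\mu_v-\mu=|Dw|^2+2Du:Dw-\hat g\cdot v-g\cdot w .
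\]
Our relative energy is
\[
\RR:=\tfrac12\|Dw\|^2-\tfrac12\int_\Omega\mu|w|^2+K_v .
\]

\begin{lemma}\label{lem:rel}
Let $I$ be a compact interval with $z\in L^\infty(\Omega\times I)\cap L^2(I;H^1)$. Then $\RR$ is absolutely continuous on $I$, and
\begin{equation}\label{eq:rel}
\RR'+\alpha\|\partial_tw\|^2=\skp{\hat g}{\partial_tw}+\skp{w\times\partial_tw}{z}-\int_\Omega\hat\mu\,w\cdot z-\frac12\int_\Omega\partial_t\mu\,|w|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $u\cdot w=-\frac12|w|^2$, we have
\begin{equation}\label{eq:split}
\RR=\big(\tfrac12\|Dv\|^2+K_v-\tfrac12\|Du\|^2\big)-S,\qquad S:=\skp{Du}{Dw}-\skp{\mu u}{w}.
\end{equation}
Testing~\eqref{eq:G} with $z$ gives $\skp{Du}{Dz}=\skp{g-\alpha z}{z}$. By~\eqref{eq:defect}, the bracket in~\eqref{eq:split} thus has the derivative
\[
\skp{\hat g}{\partial_tw+z}+\skp{g-2\alpha z}{\partial_tw}-\alpha\|\partial_tw\|^2 .
\]
Next, $Du\in H^1(I;L^2)$ and $\mu u\in W^{1,1}(I;L^1)$. In particular, $S$ is continuous. We replace $w$ in $S$ by its mollification in time, differentiate, and use~\eqref{eq:G} for the terms in which the derivative falls on $w$. The mollifications converge in $H^1$ of space-time and boundedly almost everywhere. Hence
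\[
S'=\skp{Dz}{Dw}-\int_\Omega\mu\,w\cdot z+\frac12\int_\Omega\partial_t\mu\,|w|^2+\skp{g-\alpha z-u\times z}{\partial_tw}.
\]
Finally, test~\eqref{eq:G} for $v$ and for $u$ with $z$, and subtract. Since $v\cdot z=w\cdot z$, this gives
\[
\skp{Dz}{Dw}=\int_\Omega\mu_v\,w\cdot z+\skp{\hat g-\alpha\partial_tw-v\times\partial_tw}{z}.
\]
The last three displays combine to~\eqref{eq:rel}.
\end{proof}

\subsection{Uniqueness near the initial time}

\begin{proposition}\label{prop:crit}
Let $u$ be a weak solution with $\eps(t)\to0$ as $t\to0$. Suppose that
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\|\omega(\cdot,t)\|_p^p=O(t^{1+\delta})$ for some $p<\infty$ and $\delta>0$, or
\item $\nabla u\in L^2_tL^\infty_x$.
\end{enumerate}
Then there is $T_2>0$ such that $K_u=0$ on $[0,T_2]$ and every weak solution $v$ with the same data equals $u$ on $[0,T_2]$.
\end{proposition}

\begin{proof}
Throughout, $t$ is small, so that Lemma~\ref{lem:reg} applies. It gives $K_u=0$ and permits the use of Lemma~\ref{lem:rel} away from $t=0$. Put
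\[
N(t)^2:=\|Dw(t)\|^2+\int_0^t\|\partial_tw\|^2,\qquad\GG(t):=\RR(t)+\frac\alpha2\int_0^t\|\partial_tw\|^2 .
\]
The function $N$ is bounded. Since $w(0)=0$, we have $\|w\|\le\sqrt t\,N$ and $\|w\|_{(t)}\le CN$. By~\eqref{eq:L4} and~\eqref{eq:hardy1}, $\int|\mu||w|^2\le C\eps(t)N^2$. Thus the energy inequality $K_v\ge0$ gives
\begin{equation}\label{eq:coercive}
N^2\le C\GG .
\end{equation}
The bracket in~\eqref{eq:split} tends to $0$ as $t\to0$. By~\eqref{eq:G}, $|S|\le C(1+\|z\|)\sqrt t\,N$ almost everywhere. As $z\in L^2L^2$, it follows that
\begin{equation}\label{eq:start}
\GG(s_n)\to0\qquad\text{for some sequence }s_n\downarrow0 .
\end{equation}

\emph{Step 1: the cubic term in~\eqref{eq:rel}.}
Let $0<\sigma\le1/2$ and $h:=\sigma t$. A tilde denotes evaluation at time $t-h$. Set
\[
y:=(u-\tilde u)/h,\qquad\xi:=y\times u=u\times\tilde u/h .
\]
Then $u\times\xi$ is the part of $y$ orthogonal to $u$. By Lemma~\ref{lem:reg}(ii),
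\begin{equation}\label{eq:zy}
\|z-u\times\xi\|_\infty\le\|z-y\|_\infty\le C\sigma^{\gamma/2}/t .
\end{equation}
Test the difference of the equations~\eqref{eq:G} for $v$ and $u$ with $\xi\times w$. Since $\mu_vv-\mu u=\hat\mu u+\mu_vw$, this gives
\[
\int_\Omega\hat\mu\,w\cdot(u\times\xi)=\skp{D\xi}{w\times Dw}+\skp{\alpha\partial_tw+v\times\partial_tw+w\times z-\hat g}{\xi\times w}.
\]
Here $\hat g=\pi(w)$. From $|w|\le2$, \eqref{eq:L4}, and~\eqref{eq:hardy1}, we get $\int|\hat\mu||w|\le CN^2$. Moreover, $\partial_t\mu=2Du:Dz-\partial_t(g\cdot u)$. Testing~\eqref{eq:G} with $|w|^2z$ therefore shows that
\[
\Big|\int_\Omega\partial_t\mu\,|w|^2\Big|\le C\big(\|z\,w\|^2+\|z\|_\infty\|Du\,w\|N+(1+\|z\|_\infty)\|w\|_4^2\big).
\]
We insert these relations into~\eqref{eq:rel}, use~\eqref{eq:zy} and~\eqref{eq:L4}, and absorb $\partial_tw$ by Young's inequality. The result is
\begin{equation}\label{eq:main}
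\GG'\le-\skp{D\xi}{w\times Dw}+C\Big(\|z\,w\|^2+\|z\|_\infty\|Du\,w\|N+\frac{\sigma^{\gamma/2}+t^{1/4}}{t}N^2\Big),
\end{equation}
with $C$ independent of $\sigma$ and $v$. Also,
\begin{equation}\label{eq:Dxi}
|\skp{D\xi}{w\times Dw}|\le(\sigma t)^{-1}\big(\|Du\,w\|+\|D\tilde u\,w\|\big)N .
\end{equation}

\emph{Step 2: case (A).}
As $\omega\le2$, we may assume $p\ge2$ and $\delta\le1$. Let $\vartheta:=\delta/p$ and $\lambda:=t^\vartheta$. We apply~\eqref{eq:hardy2} at the times $t$ and $t-h$, and we use $\omega^2\le2(\lambda+\lambda^{1-p}\omega^p)$. Since $|w|$ and $N$ are bounded, this gives
\[
\|Du\,w\|^2+\|D\tilde u\,w\|^2+t^{-1}\|\omega\,w\|^2\le Ct^\vartheta .
\]
By~\eqref{eq:zy}, $t|z|\le\omega/\sigma+C\sigma^{\gamma/2}$. With $\sigma=t^{\vartheta/4}$, the estimates~\eqref{eq:main} and~\eqref{eq:Dxi} thus give $\GG'\le Ct^{\beta-1}$ for $\beta:=\gamma\vartheta/8$. By~\eqref{eq:start},
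\[
\GG(t)=O(t^\beta).
\]
Now use~\eqref{eq:main} and~\eqref{eq:Dxi} again, with constant $\sigma$. Lemma~\ref{lem:reg}(ii), \eqref{eq:hardy1}, and~\eqref{eq:coercive} give
\[
\GG'\le C\big(\sigma^{\gamma/2}+\sigma^{-1}o(1)\big)\,\GG/t\qquad\text{as }t\to0 .
\]
Choose first $\sigma$ and then $T_2$, both independently of $v$, such that $\GG'\le\beta\GG/(2t)$ on $(0,T_2)$. Then $\GG(t)\le(t/s)^{\beta/2}\GG(s)\to0$ as $s\to0$. By~\eqref{eq:coercive}, $w=0$ on $[0,T_2]$.

\emph{Step 3: case (B).}
Lemma~\ref{lem:reg}(i) gives $\eps(t)^2\le Ct^{1/2}+C\int_{t/4}^t\|\nabla u\|_\infty^2$. Hence $\eps(t)^2/t$ is integrable, and
\[
b(t):=\|Du(t)\|_\infty+\sqrt t\,\|z(t)\|_\infty
\]
is square integrable near $0$. Take $\sigma=t^{1/8}$, so that $h(t)=t^{9/8}$. The map $\tau(t):=t-h(t)$ has $1/2\le\tau'\le1$. Thus $\tilde b$ is square integrable too, and by~\eqref{eq:zy} so is $\sqrt t\,\|y\|_\infty$.

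Let $N_*$ be the essential supremum of $N$ on $(0,T_2)$. Call a term \emph{negligible} if its integrals over the compact subintervals of $(0,T_2]$ are bounded by $o(1)N_*^2$ as $T_2\to0$, uniformly in $v$. The last three terms of~\eqref{eq:main} are negligible. For the first one, set $j:=u\times Du$, $J:=w\times Dw$, and $\Gamma:=\skp{j}{J}$. Then
\begin{align*}
D\xi&=-(j-\tilde j)/h+y\times(Du+D\tilde u),\\
J-\tilde J&=(w-\tilde w)\times(Dw+D\tilde w)+D(\tilde w\times w).
\end{align*}
Up to a negligible term, $-\skp{D\xi}{J}$ therefore equals $(\Gamma-\tilde\Gamma)/h-\skp{\tilde j}{J-\tilde J}/h$. Testing~\eqref{eq:G} with $\varphi\times u$ shows that $|\skp{j}{D\varphi}|\le C\int(|z|+|g|)|\varphi|$. We apply this at time $t-h$ with $\varphi=\tilde w\times w=(\tilde w-w)\times w$. With~\eqref{eq:L4}, we obtain
\[
h^{-1}|\skp{\tilde j}{J-\tilde J}|\le C\,\tilde b\,N_*\,\|(w-\tilde w)/h\|+Ct^{-7/8}N_*^2 .
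\]
This is negligible, because $\int_0^{T_2}\|(w-\tilde w)/h\|^2\le C\int_0^{T_2}\|\partial_tw\|^2\le CN_*^2$. Finally, Taylor expansion gives $1/h(t)=\tau'(t)/h(\tau(t))+O(t^{-7/8})$. A change of variables yields
\[
\int_s^t\frac{\Gamma-\tilde\Gamma}{h}=\int_{\tau(t)}^t\frac\Gamma h-\int_{\tau(s)}^s\frac\Gamma h+O\big(\|\Gamma\|_{L^\infty(0,T_2)}\big)=O\big(\|\Gamma\|_{L^\infty(0,T_2)}\big).
\]
By~\eqref{eq:hardy1}, $|\Gamma|\le C\eps(t)^{1/2}N^2$, so this term is negligible as well. Integrating~\eqref{eq:main} and using \eqref{eq:coercive}--\eqref{eq:start}, we find $N_*^2\le o(1)N_*^2$. Hence $N_*=0$ for small $T_2$.
\end{proof}

\subsection{Initial states in $W^{1,3}$}

\begin{proof}[Proof of Theorem~\ref{thm:W13}]
\emph{Step 1: approximation.}
There are smooth domains $\Omega^\nu\Subset\Omega$, $\nu\in\mathbb N$, that exhaust $\Omega$ and have uniformly bounded Lipschitz character~\cite[Theorem~1.12]{Ver}. Functions are extended by zero where needed. With an even mollifier $P_\nu$ at scale $1/\nu$, let $\pi_\nu:=P_\nu\pi P_\nu$ and $f_\nu:=P_\nu f$ on $\Omega^\nu$. The constants of Section~\ref{sec:reg} are then uniform in $\nu$.

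Mollifications of $m_0$ are locally uniformly close to $\Sp$, by Poincar\'e's inequality and $\nabla m_0\in L^3$; cf.~\cite{SU}. Normalizing them gives smooth $m_0^\nu:\overline{\Omega^\nu}\to\Sp$ with $\|m_0^\nu-m_0\|_{W^{1,3}(\Omega^\nu)}\to0$. We may assume that $m_0^\nu$ satisfies the boundary condition. Indeed, let $d$ be the distance to $\partial\Omega^\nu$, $\xi$ a smooth extension of $\sum_in_iD_im_0^\nu$, and $\chi$ a cutoff function equal to $1$ near $0$. The normalization of $m_0^\nu+d\,\chi(d/\eta)\,\xi$ satisfies the boundary condition, and it tends to $m_0^\nu$ in $W^{1,3}$ as $\eta\to0$.

On $\Omega^\nu$, consider the problem
\[
\partial_tu-M(u)\sum_iD_iD_iu=a|Du|^2u+M(u)\big(u\times(g\times u)\big),\qquad\sum_in_iD_iu\big|_{\partial\Omega^\nu}=0,
\]
with $g=\pi_\nu(u)+f_\nu$ and $u(0)=m_0^\nu$. The matrix $M(u)$ is normal, and its eigenvalues have real part $a$. Hence the linear problem with frozen $u$ is normally elliptic and has maximal $L^6$-regularity~\cite[Theorem~8.2]{DHP}. By the theory of quasilinear parabolic equations~\cite[Section~5.1]{PS}, there is a local solution $u_\nu\in W^{1,6}_tL^6_x\cap L^6_tW^{2,6}_x\subset C_tC^1_x$. It can be continued as long as $\|u_\nu(t)\|_{W^{2,6}}$ stays bounded. The function $\phi=|u_\nu|^2-1$ solves $\partial_t\phi=a\Delta\phi+2a|Du_\nu|^2\phi$ with zero initial and Neumann data. Thus $|u_\nu|=1$, and $u_\nu$ solves LLG.

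\emph{Step 2: uniform bounds.}
Fix $(x,t)$, and let $\rho(x'):=e^{-|x'-x|/\sqrt t}$. Multiplying the strong form of~\eqref{eq:G} by $\rho\,\partial_tu_\nu$, we obtain
\[
\frac{d}{ds}\int\rho\,|Du_\nu(s)|^2\le\frac Ct\int\rho\,|Du_\nu(s)|^2+C .
\]
By Gronwall's lemma on $(0,t)$ and H\"older's inequality, the quantity $E$ for $u_\nu$ satisfies
\begin{equation}\label{eq:E3}
E(x,t)\le C\Big(\int_{\Omega^\nu}\rho\,|Dm_0^\nu|^3\Big)^{1/3}+Ct^{1/4}.
\end{equation}
The functions $|Dm_0^\nu|^3$ are equi-integrable. Hence there is $T_1\le\min\{\eps_1,T\}$, independent of $\nu$, such that the right-hand side is at most $\eps_1$ for $t\le T_1$. Lemmas~\ref{lem:boot} and~\ref{lem:reg} therefore apply to $u_\nu$ as long as it exists and $t\le T_1$.

Away from $t=0$, it follows that $\partial_tu_\nu$ is bounded and that $u_\nu(t)$ is uniformly H\"older continuous. Elliptic regularity gives $\|u_\nu\|_{W^{2,6}}\le C_\nu(1+\|\nabla u_\nu\|_{12}^2)$. We apply the inequality $\|\nabla\phi\|_{12}^2\le C_\nu\|\phi\|_\infty\|\phi\|_{W^{2,6}}$ to the difference of $u_\nu(t)$ and a uniformly close smooth function. This gives $\|\nabla u_\nu\|_{12}^2\le\eta\|u_\nu\|_{W^{2,6}}+C_{\nu,\eta}$ for every $\eta>0$. So the $W^{2,6}$-norm stays bounded, and $u_\nu$ exists on $[0,T_1]$.

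\emph{Step 3: the limit.}
By the energy equality for $u_\nu$, a subsequence converges to some $u$ in $C_tL^2_x$ and almost everywhere, while the zero extensions of $\partial_tu_\nu$ and $Du_\nu$ converge weakly in $L^2$. The fields $g$ converge strongly in $L^2$. The equation in Definition~\ref{def:weak} passes to the limit, and $K_u\ge0$ by~\eqref{eq:defect} and lower semicontinuity. The oscillation bound given by Lemma~\ref{lem:reg}(i) and~\eqref{eq:E3} also passes to the limit:
\[
\omega(x,t)^3\le C\int_\Omega e^{-|x'-x|/\sqrt t}\,|Dm_0(x')|^3\,dx'+Ct^{3/4}.
\]
Hence $\eps(t)\to0$ and $\|\omega(\cdot,t)\|_6^6\le Ct^{3/2}$. Proposition~\ref{prop:crit} and Lemma~\ref{lem:reg} complete the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u:=m_1$. In Steps 1--3, we show that $m_1=m_2$ and $K_u=0$ for a short time.

\emph{Step 1: case (a) with $p=3$.}
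Here $q=\infty$. By weak continuity, $u(t)$ is bounded in $W^{1,3}$ for all $t\in[0,T]$. Theorem~\ref{thm:W13} applies.

\emph{Step 2: case (a) with $p>3$.}
We may assume $2/q+3/p=1$, so that $2\le q<\infty$. For every $\eta>0$, interpolation gives
\[
\|Du\,\phi\|^2\le\eta\|\phi\|_{H^1}^2+C_\eta\|Du\|_p^q\|\phi\|^2 .
\]
By~\eqref{eq:shift} and Gronwall's lemma, $z\in L^2_{\rm loc}((0,T];H^1)$. Compare $\nabla u(t)$ with its mean over $(t-h,t)$. Locally uniformly in $t\in(0,T]$, we obtain
\[
\|\nabla u(t)\|_{L^2(\Omega_r(x))}\le Cr^{1/2}(r^2/h)^{1/q}+Ch^{1/2}.
\]
For $h=r^{3/2}$, the right-hand side is $O(r^{1/2+1/(2q)})$. By Morrey's lemma, the maps $u(t)$ are H\"older continuous, locally uniformly in $t$. Since $u\in C_tL^2_x$, it follows that $u\in C(\overline\Omega\times(0,T])$.

H\"older's inequality gives $E(x,t)\le C\|\nabla u\|_{L^q(t/4,t;L^p)}$, and likewise for the translates $u(s+\cdot)$. Thus Lemma~\ref{lem:boot} applies to these translates for all small $s>0$, with the same $T_1$. As $s\to0$, we obtain~\eqref{eq:S} for $u$. Lemma~\ref{lem:reg}(i) gives $\omega\le C(\min\{E,1\}+t^{1/4})$, and hence $\eps(t)\to0$. If $p=\infty$, then (B) of Proposition~\ref{prop:crit} holds. If $p<\infty$, Young's inequality for convolutions gives
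\[
\|E(\cdot,t)\|_p^2\le C\int_{t/4}^t\|\nabla u\|_p^2\le Ct^{3/p}.
\]
Therefore $\|\omega(\cdot,t)\|_{p+6}^{p+6}\le Ct^{3/2}$, and (A) holds.

\emph{Step 3: case (b).}
Uniform continuity gives $\eps(t)\to0$. It also gives $r>0$ such that $|u(x',t')-m_0(x)|\le1/4$ for $|x'-x|\le r$ and $t'\le r^2$. Fix $x$ and a small $t$, and let $\rho(x'):=e^{-|x'-x|/\sqrt t}$ and $c:=m_0(x)$. Test~\eqref{eq:LL} with $\rho^2(u-c)$. The term $a\int\rho^2|Du|^2|u-c|$ can be absorbed inside $B_r(x)$, and it is exponentially small outside. Hence
\[
\frac{d}{dt'}\|\rho(u-c)\|^2\le\frac Ct\|\rho(u-c)\|^2+Ct\qquad\text{for }0<t'<t .
\]
By Gronwall's lemma,
\[
X(x,t)^2\le CH(x,t)^2+Ct^{1/2},\qquad H(x,t)^2:=t^{-3/2}\int_\Omega\rho(x')^2|m_0(x')-m_0(x)|^2\,dx' .
\]
Jensen's inequality and the definition of the $W^{s,p}$-seminorm give $\|H(\cdot,t)\|_p^p\le Ct^{sp/2}$. Since $H$ is bounded, Lemma~\ref{lem:reg}(i) yields $\|\omega(\cdot,t)\|_{p+6}^{p+6}\le C(t^{sp/2}+t^{3/2})$. Thus (A) holds.

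\emph{Step 4: continuation.}
Let $t_*>0$ be the supremum of all $t\le T$ such that $m_1=m_2$ and $K_u=0$ on $[0,t]$. By continuity in $L^2$, $m_1(t_*)=m_2(t_*)$. Choose $s_n\uparrow t_*$ such that~\eqref{eq:G} holds at $s_n$ and $\sqrt{t_*-s_n}\,\|z(s_n)\|\to0$. The functions $\varphi_n:=u(s_n)-u(t_*)$ satisfy $\|\varphi_n\|\le C\sqrt{t_*-s_n}$ and tend to $0$ weakly in $H^1$. Testing~\eqref{eq:G} with them gives
\[
\|D\varphi_n\|^2\le\int_\Omega|Du(s_n)|^2|\varphi_n|+o(1).
\]
The integral tends to $0$. In the setting of Step 1, it is at most $C\|\varphi_n\|_3$; in Steps 2 and 3, $\varphi_n\to0$ uniformly. Hence $K_{m_1}(t_*)=K_{m_2}(t_*)=0$.

Suppose that $t_*<T$. Then $m_1(t_*+\cdot)$ and $m_2(t_*+\cdot)$ are weak solutions with the same data. Assumption (a) is inherited by the translate. So is (b): Lemma~\ref{lem:reg}, applied to $u(t_*-\eta+\cdot)$ with small $\eta$, shows that $u(t_*)$ is H\"older continuous. Steps 1--3 now contradict the definition of $t_*$.
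\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We first work on $\R^3$ with the equation
\begin{equation}\label{eq:free}
\alpha\,\partial_tU+U\times\partial_tU=\Delta U+|\nabla U|^2U .
\end{equation}

\subsection{Spiral self-similar solutions}
Let $R_\theta$ be the rotation about $e_3$ by the angle $\theta$. For $k\ge1$, we look for solutions of the form
\[
U(x,t)=R_{(k/2)\log t}\,V(\rho),\qquad y=x/\sqrt t,\quad\rho=|y| .
\]
Functions of $\rho$ are also regarded as radial functions of $y$. Let $(\mathbf t_1,\mathbf t_2=V\times\mathbf t_1)$ be a parallel orthonormal frame along the curve $V$. It identifies tangent vectors with complex numbers, and $V\times$ with multiplication by $i$. Let $\qq$ and $\bb$ correspond to $V'$ and $e_3\times V$, respectively. With $\mathcal L:=V'\cdot(e_3\times V)$, we have
\[
\bb'=iV_3\qq,\qquad|\bb|^2=1-V_3^2,\qquad\bar\bb\,\qq=\mathcal L+iV_3' .
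\]
With $\zeta:=\alpha+i$, equation~\eqref{eq:free} becomes
\begin{equation}\label{eq:ode}
\qq'+\frac2\rho\,\qq=\frac\zeta2\,(k\bb-\rho\qq).
\end{equation}

\begin{lemma}\label{lem:profile}
For every large $k$, there is a solution of this form such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $|\qq|\le Ck\min\{\rho,\rho^{-1}\}$, $|\qq'|\le Ck$, and $|\qq(2)|\ge k/C$, where $C$ depends only on $\alpha$.
\item $U$ is smooth on $(\R^3\times[0,\infty))\setminus\{(0,0)\}$, and $|\nabla^j\partial_t^lU|\le C_{j,l,k}(|x|+\sqrt t)^{-j-2l}$. Moreover, $V_3(\rho)=V_3(\infty)+O(\rho^{-2})$ as $\rho\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We couple the frame equations $V'=\qq_1\mathbf t_1+\qq_2\mathbf t_2$ and $\mathbf t_l'=-\qq_lV$ with
\[
\qq(\rho)=\frac{\zeta k}{2\rho^2}\int_0^\rho s^2e^{-\zeta(\rho^2-s^2)/4}\,\bb(s)\,ds .
\]
This is a Volterra system with bounded kernel. For each initial frame, it has a unique global solution, which depends continuously on that frame. As $|\bb|\le1$, the formula and~\eqref{eq:ode} give the upper bounds in (i). The poles $\pm e_3$ are constant solutions. Moving $V(0)$ along a meridian, we therefore find a solution with $V_3(1)=0$.

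We prove the lower bound for this solution. With $W:=\rho^2e^{\alpha\rho^2/4}$, \eqref{eq:ode} implies
\[
(W\mathcal L)'=\tfrac12W\big(\alpha k|\bb|^2+\rho V_3'\big),\qquad(W^2|\qq|^2)'=kW^2\big(\alpha\mathcal L+V_3'\big).
\]
Integrate from $0$, and integrate the terms with $V_3'$ by parts. This shows that $\mathcal L\ge-2$ on $[0,2]$ and that, for $1\le\rho\le2$,
\begin{equation}\label{eq:lower}
\mathcal L(\rho)+2\ge ck\int_1^\rho|\bb|^2,\qquad|\qq(\rho)|^2\ge ck\int_1^\rho(\mathcal L+2)-Ck .
\end{equation}

Suppose that $|\qq(\rho_0)|\ge A\sqrt k$. On $[\rho_0,\rho_0+2\pi/|\qq(\rho_0)|]$, the integral of $|\qq-\qq(\rho_0)|$ is at most $CA^{-2}$. There, $V$ stays within $CA^{-2}$ of a great circle traversed once at constant speed. The mean of $1-V_3^2$ over a great circle is at least $1/2$. For a large fixed $A$, it follows that
\begin{equation}\label{eq:circle}
\int_I|\bb|^2\ge|I|/8\quad\text{for every interval $I$ with $|I|\ge k^{-1/2}$ on which $|\qq|\ge A\sqrt k$}.
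\end{equation}
On $I=[1,1+k^{-1/2}]$, either~\eqref{eq:circle} applies, or $|\qq|\le(A+C)\sqrt k$ throughout. Since $|\bb(1)|=1$, we have $\int_I|\bb|^2\ge ck^{-1/2}$ in both cases. For large $k$, \eqref{eq:lower} now gives $\mathcal L\ge c\sqrt k$ on $[5/4,2]$, and then $|\qq|^2\ge ck^{3/2}$ on $[3/2,2]$. Hence~\eqref{eq:circle} applies to $[3/2,2]$, and~\eqref{eq:lower} gives $|\qq(2)|\ge\mathcal L(2)\ge ck$.

For (ii), note that $\pp:=k\bb-\rho\qq$ corresponds to $2t\,\partial_tU$ and solves $\pp'+\frac12\zeta\rho\,\pp=(1+ikV_3)\qq$. Thus $|\pp|\le C_k(1+\rho)^{-2}$, and
\[
|\nabla U|^2+|\partial_tU|\le C_k/(|x|^2+t).
\]
This gives the claim on $V_3$, and it shows that $U(x,0)$ exists for $x\ne0$. By the symmetry $U(sx,s^2t)=R_{k\log s}U(x,t)$, we have $U(x,0)=R_{k\log|x|}U(e_1,0)$. Away from $(0,0)$, $U$ is thus a Lipschitz solution of the parabolic system $\partial_tU=M(U)\Delta U+a|\nabla U|^2U$ with smooth initial values. By local $L^p$ and Schauder theory~\cite[Chapter~VII]{LSU}, it is smooth there. The derivative bounds follow by scaling.
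\end{proof}

\subsection{Instability}
Let $\tau:=\log t$. For $\psi=\psi(y,\tau)\in\R^2$, put
\[
\Psi:=R_{k\tau/2}(\psi_1\mathbf t_1+\psi_2\mathbf t_2).
\]
The map $(U+\Psi)/|U+\Psi|$ solves~\eqref{eq:free} if and only if
\begin{equation}\label{eq:psi}
\partial_\tau\psi=L\psi+\mathcal N(y,\psi,\nabla\psi,\nabla^2\psi).
\end{equation}
Here $\mathcal N$ is smooth and vanishes to second order at $(\psi,\nabla\psi,\nabla^2\psi)=0$. By Lemma~\ref{lem:profile}(ii), its derivatives grow at most polynomially in $y$.

To write down $L$, let $\jj$ be the real $2\times2$ matrix of multiplication by $i$. Put $Z:=(\alpha+\jj)^{-1}$ and $\Pi(\qq):=|\qq|^2I-\qq\otimes\qq$. In the parallel frame, the right-hand side of~\eqref{eq:free} linearizes to the Jacobi operator $\Delta+\Pi(\qq)$, and the vector field $e_3\times V$ linearizes to $V_3\jj$. Hence
\[
L=L_1+Z\,\Pi(\qq),\qquad L_1:=L_0-\tfrac k2V_3\,\jj,\qquad L_0:=Z\Delta+\tfrac12y\cdot\nabla .
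\]
We let these operators act on the complexification $L^2(\R^3;\mathbb C^2)$. The operator $L_0$ generates the contraction semigroup
\begin{equation}\label{eq:semigroup}
e^{\tau L_0}\psi(y)=\int_{\R^3}H_{e^\tau-1}(e^{\tau/2}y-y')\,\psi(y')\,dy',
\end{equation}
where $H_s$ is the Gaussian kernel of $e^{sZ\Delta}$. The difference $L_1-L_0$ is bounded and skew-adjoint, so $L_1$ generates a contraction semigroup too.

\begin{lemma}\label{lem:unstable}
For every $\alpha>0$, there is $k$ such that $L$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
\emph{Step 1: a determinant.}
For $\re\Lambda>0$, let $B_k(\Lambda):=Z\,\Pi(\qq)(k^2\Lambda-L_1)^{-1}$. By Lemma~\ref{lem:profile}(i), $k^{-2}\Pi(\qq)$ is bounded in $L^2\cap L^\infty(\R^3)$. In particular, the operator norm of $B_k$ is at most $C_0/\re\Lambda$. Locally uniformly in $\Lambda$, we have
\begin{equation}\label{eq:res}
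(k^2\Lambda-L_1)^{-1}=(k^2\Lambda-L_0)^{-1}\big(1+O(1/k)\big).
\end{equation}
The kernel in~\eqref{eq:semigroup} has $L^2(dy')$-norm at most $C\tau^{-3/4}$. Taking the Laplace transform, we obtain the locally uniform Hilbert--Schmidt bound
\[
\|B_k(\Lambda)\|_{\rm HS}\le Ck^{3/2}.
\]

We use the following facts about the regularized determinant $d_k:=\det_2(1-B_k)$; see~\cite[Chapter~9]{Sim}. It is holomorphic in $\Lambda$ and satisfies $\log|d_k|\le\frac12\|B_k\|_{\rm HS}^2$. It vanishes exactly if $1-B_k$ has a kernel, that is, if $k^2\Lambda$ is an eigenvalue of $L$. For $\re\Lambda>2C_0$, it has the logarithm $-\sum_{n\ge2}\frac1n\Tr B_k^n$, and there $|\Tr B_k^n|\le2^{2-n}\|B_k\|_{\rm HS}^2$.

Suppose that the lemma is false. Then $F_k:=k^{-3}\log d_k$ extends holomorphically to $\re\Lambda>0$. Uniformly in $k$, its real part is locally bounded from above, and $F_k(3C_0)$ is bounded. By the Borel--Carath\'eodory inequality and Montel's theorem, a subsequence converges as $k\to\infty$ to a function $F$ that is holomorphic in $\re\Lambda>0$.

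\emph{Step 2: the limit.}
By Lemma~\ref{lem:profile}(i), we may assume that $\qq/k$ converges uniformly to a continuous function $\qq_\infty\not\equiv0$ with $|\qq_\infty|\le C/(1+\rho)$. Then $k^{-2}\Pi(\qq)\to\Pi(\qq_\infty)$ in $L^2\cap L^\infty$. Fix a real $\Lambda>2C_0$. We claim that
\[
\big\|B_k-Z\,\Pi(\qq_\infty)(\Lambda-k^{-2}Z\Delta)^{-1}\big\|_{\rm HS}=o(k^{3/2}).
\]
To see this, use~\eqref{eq:res} and substitute $\tau=s/k^2$ in the Laplace transform of~\eqref{eq:semigroup}. The claim follows by dominated convergence, because for fixed $y$ and $s$,
\[
\big\|H_{k^2(e^{s/k^2}-1)}\big(\cdot+k(e^{s/(2k^2)}-1)y\big)-H_s\big\|_{L^2(\R^3)}
\]
tends to $0$ and is at most $Cs^{-3/4}$.

For matrix functions $A_1,A_2\in L^2\cap L^\infty(\R^3)$ and $n\ge2$, we have
\[
k^{-3}\Tr\big(A_1(y)A_2(-i\nabla/k)\big)^n\to(2\pi)^{-3}\iint\tr\big(A_1(y)A_2(\xi)\big)^n\,dy\,d\xi .
\]
For Schwartz functions, this follows by writing out the kernel. The general case follows by approximation, since $\|A_1(y)A_2(-i\nabla/k)\|_{\rm HS}\le Ck^{3/2}\|A_1\|_{L^2}\|A_2\|_{L^2}$.

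Our symbol $Z\,\Pi(\qq_\infty)(\Lambda+Z|\xi|^2)^{-1}$ has rank at most one. With $\varrho(y):=|\qq_\infty(|y|)|^2$, its trace is
\[
\varkappa=\varrho\,\frac{\alpha\Lambda+|\xi|^2}{P_0},\qquad P_0:=(\alpha\Lambda+|\xi|^2)^2+\Lambda^2 .
\]
Summing over $n$, we conclude that, for large real $\Lambda$,
\begin{equation}\label{eq:F}
(2\pi)^3F(\Lambda)=\iint\big(\log(1-\varkappa)+\varkappa\big)\,dy\,d\xi .
\end{equation}

\emph{Step 3: contradiction.}
We have $1-\varkappa=P/P_0$ with
\[
P=(1+\alpha^2)\Lambda^2+\alpha(2|\xi|^2-\varrho)\Lambda+|\xi|^2(|\xi|^2-\varrho).
\]
The polynomial $P_0$ has no zero in $\re\Lambda>0$, and neither has $P$ if $|\xi|^2\ge\varrho$. If $0<|\xi|^2<\varrho(y)$, then $P$ has one negative zero and one positive zero $\Lambda_+(y,\xi)$. As $\varrho\not\equiv0$, there is $\delta>0$ such that $\{\Lambda_+>\delta\}$ has positive measure.

For $\re\Lambda>\delta$, we have $|\varkappa|\le C\varrho/(\delta+|\xi|^2)$. Outside a large ball $\mathcal B\subset\R^6$, the integral in~\eqref{eq:F} therefore defines a holomorphic function in $\re\Lambda>\delta$. Differentiate~\eqref{eq:F}. It follows that
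\[
\Lambda\mapsto\iint_{\mathcal B\cap\{0<|\xi|^2<\varrho\}}\frac{dy\,d\xi}{\Lambda-\Lambda_+(y,\xi)}
\]
extends holomorphically from large real $\Lambda$ to $\re\Lambda>\delta$. For large $\mathcal B$, however, this is the Stieltjes transform of a finite, compactly supported, positive measure that charges $(\delta,\infty)$. This contradicts the Stieltjes inversion formula.
\end{proof}

From now on, fix such a $k$. The real parts of the eigenvalues of $L$ are bounded from above. Choose an eigenvalue $\lambda$ whose real part $\lambda_0>0$ exceeds half of their supremum. We construct approximate solutions of high order, in the manner of Grenier~\cite{Gre}.

\begin{lemma}\label{lem:approx}
For every $N\ge1$, there is a real function
\[
\psi^N=\sum_{\substack{j,l\ge0\\1\le j+l\le N}}e^{(j\lambda+l\bar\lambda)\tau}\psi_{jl}(y)
\]
with Schwartz coefficients such that, as $\tau\to-\infty$, $\|\psi^N\|_{L^2(\R^3)}\ge ce^{\lambda_0\tau}$, and the residual of $\psi^N$ in~\eqref{eq:psi} is $O(e^{(N+1)\lambda_0\tau})$ uniformly in $y$, together with its derivatives.
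\end{lemma}

\begin{proof}
Let $\re\lambda'>0$. We first show that $\psi$ is a Schwartz function if it lies in the domain of $L$ and $(\lambda'-L)\psi$ is a Schwartz function. Write $L=L_2+\Phi$ with $L_2:=L_0-\frac k2V_3(\infty)\jj$. By Lemma~\ref{lem:profile}(ii), $\Phi$ and all its derivatives are $O(\langle y\rangle^{-1})$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. The matrix $\jj$ commutes with $L_0$. Hence~\eqref{eq:semigroup} shows that $e^{\tau L_2}$ maps $\langle y\rangle^{-l}H^j$ to $\langle y\rangle^{-l}H^{j+1}$ with norm at most $C_{j,l}(1+\tau^{-1/2})$. Here one derivative is put on the kernel if $\tau\le1$, and all of them if $\tau>1$. Each use of
\[
\psi=(\lambda'-L_2)^{-1}\big(\Phi\psi+(\lambda'-L)\psi\big)
\]
thus gains one derivative and one power of decay. This proves the claim.

Let $\psi_{10}$ be an eigenfunction for $\lambda$, chosen real if $\lambda$ is real, and let $\psi_{01}:=\overline{\psi_{10}}$. Insert the sum into~\eqref{eq:psi} and expand $\mathcal N$ by Taylor's formula. For $j+l\ge2$, we must solve $(j\lambda+l\bar\lambda-L)\psi_{jl}=r_{jl}$, where $r_{jl}$ is a Schwartz function determined by the terms of lower order. By the choice of $\lambda$, the number $j\lambda+l\bar\lambda$ is not an eigenvalue. As $B_k$ is compact, the Fredholm alternative gives a unique solution. It is a Schwartz function, and $\psi_{lj}=\overline{\psi_{jl}}$. Taylor's formula then gives the bound on the residual.

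The lower bound comes from the leading term $2\re(e^{\lambda\tau}\psi_{10})$. Note that the real and imaginary parts of $\psi_{10}$ are linearly independent if $\lambda$ is not real.
\end{proof}

\subsection{Two solutions on $\Omega$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Step 1: the first solution.}
Let $B_{3r}(0)\subset\Omega$. Let $\Theta$ be smooth and nondecreasing, with $\Theta(s)=s$ for $s\le r$ and $\Theta$ constant for $s\ge2r$. Define
\[
m_1(x,t):=U(\Theta(|x|)e_1,t),\qquad f:=\alpha\,\partial_tm_1+m_1\times\partial_tm_1-\Delta m_1-|\nabla m_1|^2m_1 .
\]
Then $f$ vanishes in $B_r(0)$, and it is smooth on $\overline\Omega\times[0,\infty)$ by Lemma~\ref{lem:profile}(ii). For $t>0$, $m_1$ is a classical solution with applied field $f$, and it satisfies the Neumann condition and the stated gradient bound. By dominated convergence, $m_1(t)\to m_0:=m_1(0)$ in $H^1$. Hence $m_1$ is a weak solution with energy equality.

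\emph{Step 2: an approximate second solution.}
Let $\Psi$ correspond to $\psi^N$, and let $\chi\in C_c^\infty(B_r(0))$ equal $1$ near $0$. Set
\[
u:=(m_1+\chi\Psi)/|m_1+\chi\Psi| .
\]
Define $g$ from $u$ as $f$ was defined from $m_1$. For $t>0$, $u$ is then a classical solution with applied field $g$. Where $\chi\ne1$, $\Psi$ and its derivatives vanish to infinite order as $t\to0$. With $\ell:=(N+1)\lambda_0-1$, Lemma~\ref{lem:approx} therefore gives, for small $t$,
\begin{equation}\label{eq:far}
|f-g|+t|\partial_t(f-g)|\le C_Nt^\ell,\qquad\|u(t)-m_1(t)\|\ge ct^{\lambda_0+3/4}.
\end{equation}
Also, $u(t)\to m_0$ in $H^1$. In the variables $(y,\tau)$, the perturbation tends to zero with all derivatives as $t\to0$. On some interval $(0,T_N]\subset(0,T]$, we thus have
\begin{equation}\label{eq:typeI}
\sqrt t\,|\nabla u|+t\big(|z|+|g|+|\mu|\big)+t^2|\partial_t\mu|\le C_*,
\end{equation}
with $C_*$ independent of $N$.

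\emph{Step 3: the second solution.}
Let $t_n\downarrow0$. Let $v_n$ be a weak solution on $[t_n,t_n+T]$ with applied field $f$ and $v_n(t_n)=u(t_n)$. It exists by the penalization argument of~\cite{AS}, which is unaffected by a smooth applied field. We apply Lemma~\ref{lem:rel} to $u$ and $v_n$, with initial time $t_n$ and $\hat g=f-g$. By~\eqref{eq:typeI},
\[
\GG:=\RR+(C_*+1)\,t^{-1}\|w\|^2\ge\tfrac12\|w\|_{(t)}^2,\qquad\int_\Omega|\hat\mu||w|\le C\|w\|_{(t)}^2+\|\hat g\|\|w\| .
\]
Hence~\eqref{eq:rel} and Young's inequality give
\[
\GG'\le C_2\,\GG/t+C_2\|\hat g\|^2\quad\text{on }(t_n,T_N),\qquad\GG(t_n)=0,
\]
where $C_2$ depends only on $\alpha$ and $C_*$. Choose $N$ so large that $2\ell>C_2$ and $\ell>\lambda_0$. Gronwall's lemma and~\eqref{eq:far} yield $\GG(t)\le C_Nt^{2\ell+1}$. Therefore
\[
\|v_n(t)-u(t)\|\le C_Nt^{\ell+1}\qquad\text{on }[t_n,T_N],\text{ uniformly in }n .
\]

By the energy inequality, a subsequence of $v_n(t_n+\cdot)$ converges to some $m_2$, weakly in $H^1(\Omega\times(0,T))$ and strongly in $C_tL^2_x$. Since $u(t_n)\to m_0$ strongly in $H^1$, the limit is a weak solution with data $m_0$ and $f$. It satisfies $\|m_2(t)-u(t)\|\le C_Nt^{\ell+1}$. By~\eqref{eq:far},
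\[
\|m_2(t)-m_1(t)\|\ge ct^{\lambda_0+3/4}-C_Nt^{\ell+1}>0
\]
for all small $t>0$.
\end{proof}

\end{document}
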